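\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries \arabic*}}
\def\RR{\mathbb{R}}\def\FF{\mathbb{F}}\def\EE{\mathbb{E}}
\def\eps{\varepsilon}\def\ome{\omega}\def\Ome{\Omega}
\def\lam{\lambda}\def\Lam{\Lambda}
\def\cc{{\cal C}}\def\ck{{\cal K}}\def\co{{\cal O}}\def\cp{{\cal P}}
\def\qed{ Q.E.D. }
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp hard Lefschetz and Hodge-Riemann inequalities for non-Archimedean valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
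\maketitle

\begin{abstract}
Alesker's algebra of valuations over a non-Archimedean local field is known to satisfy the mixed hard Lefschetz theorem and Hodge-Riemann relations for positive combinations of the valuations attached to lattices. We prove quantitative forms of these theorems in every degree, with optimal constants depending only on the degrees involved. In degree one we get an analogue of the local logarithmic Brunn-Minkowski inequality. We also determine exactly which smooth valuations with non-negative Crofton measures satisfy the mixed hard Lefschetz theorem, compute the kernel for the others, and extend both theorems to a class of valuations whose Crofton measures change sign.
\end{abstract}

\tableofcontents

\section{Introduction.}
\begin{paragraphlist}
\item Let $V$ be a vector space of dimension $n$ over a non-Archimedean local field $\FF$. Building on \cite{AB}, Alesker \cite{A1} constructed a graded algebra $Val^\infty(V)$ modelled on even translation invariant valuations on convex bodies. We work with its real part, denoted by $A=A(V)=\oplus_{k=0}^nA^k$. Statements on complex valuations follow by separating real and imaginary parts.

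Every lattice $\Lam\subset V$ defines an element $V_\Lam\in A^1$ (denoted by $V_1$ in \cite{A1}). The hard Lefschetz theorem of \cite{A1} says that $V_\Lam^{n-2k}\colon A^k\to A^{n-k}$ is bijective. The Hodge-Riemann relations were left open there. In \cite{A2} their non-mixed version was proved in degree 1, and mixed versions of both statements were conjectured, by analogy with the convex case \cite{Kot,BKW}. The conjecture was settled very recently. Let $\cc(V)$ be the cone of finite non-empty positive linear combinations of the $V_\Lam$.

\begin{theorem}[\cite{A3}, Theorem 1.4]\label{T:known}
Let $0\leq k\leq n/2$, $r=n-2k$, $\ome_0,\dots,\ome_r\in\cc(V)$, and $\Ome=\ome_1\cdots\ome_r$. Then:

(HL) multiplication by $\Ome$ is an isomorphism $A^k\to A^{n-k}$;

(HR) if $0\ne\phi\in A^k$ and $\ome_0\Ome\phi=0$, then $(-1)^k\Ome\phi^2>0$.
\end{theorem}

We will use this theorem in the case $\ome_0=\dots=\ome_r=V_\Lam$.

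\item We strengthen Theorem \ref{T:known} in two directions. The main one replaces positivity and injectivity by optimal estimates. For example, we show that if $\ome\in\cc(V)$, $\phi\in A^k$, $k\leq n/2$, and $\ome^{n-2k+1}\phi=0$, then
\begin{equation}\label{E:intro}
(-1)^k\ome^{n-2k}\phi^2\ \geq\ \binom{n-k}{k}^{-1}\ome^{n-k}\cdot[\phi],
\end{equation}
where $[\phi]\in A^k$ is the valuation $E\mapsto\phi(E)^2/\ome^k(E)$. The constant is the best possible for every $\FF,n,k$. A lower bound in a different norm is given in \cite{A3}, Theorem 2.1. It concerns a single lattice, and its constant depends on $\FF$ and tends to zero as the congruence subgroup fixing $\phi$ shrinks.

The second direction is to weaken the assumptions on the $\ome_j$. For valuations with non-negative Crofton measures we get a condition which is necessary and sufficient.

\item For $k=1$ the real counterpart of (\ref{E:intro}) is the local logarithmic Brunn-Minkowski inequality, in the spectral form of Kolesnikov and Milman \cite{KM}. For zonoids it was proved by van Handel \cite{vH} by induction on the dimension, using the Bochner method of \cite{SvH}. The idea of bounding an eigenvalue through its square and the eigenvalues in smaller dimension is taken from these papers and from Oppenheim's descent of spectral gaps \cite{Opp}. Our contribution is to carry it out in degrees $k\geq2$, where we are not aware of an earlier inequality of this kind. The argument works in any finite dimensional algebra with a K\"ahler package (Theorem \ref{T:abstract}).

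For the second direction we use the scheme of McMullen \cite{McM}: (HR) on hyperplanes implies (HL), and (HR) follows by deformation. Restriction to hyperplanes is also used in \cite{A3}. For kernels of degenerate Lefschetz operators in other settings see \cite{SvH2,Hu}.
\end{paragraphlist}

\section{Main results.}\label{S:main}
\begin{paragraphlist}
\item Every $\ome\in A^1$ is represented by a unique smooth measure $\mu_\ome$ on the space of hyperplanes of $V$, called its Crofton measure (see Section \ref{S:reminder}).

\begin{definition}
A valuation $\ome\in A^1$ is \emph{$m$-semipositive} (resp.\ \emph{$m$-positive}) if for every non-zero subspace $F\subset V$ with $\dim F\leq m$ the Crofton measure of $\ome|_F$ has everywhere non-negative (resp.\ positive) density. For $m\geq n$ we omit $m$.
\end{definition}

We will see that $\ome$ is semipositive if and only if $\mu_\ome\geq0$, and that all elements of $\cc(V)$ are positive. For $m<n$ the Crofton measure of an $m$-positive valuation may change sign (Example \ref{Ex}).

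\begin{theorem}\label{T:criterion}
Let $1\leq k\leq n/2$ and $r=n-2k$. For $1\leq j\leq r$ let $\ome_j\in A^1$ be $(2k+j)$-semipositive. Put $\Ome=\ome_1\cdots\ome_r$.

(1) (HL) holds if and only if $\ome_1,\dots,\ome_r$ are $(k+1)$-positive.

(2) In that case (HR) holds for every $\ome_0$ which is $2k$-semipositive and $k$-positive.

(3) Let $\ome_1,\dots,\ome_r$ be semipositive, and $\phi\in A^k$. Then $\Ome\phi=0$ if and only if $\phi(E)=0$ for every $k$-dimensional subspace $E$ which, for each $j$, lies in some hyperplane from the support of $\mu_{\ome_j}$.
\end{theorem}

Let $\ck(V)$ be the set of semipositive and $\lceil n/2\rceil$-positive valuations. Equivalently, $\mu_\ome\geq0$ and every subspace of dimension less than $n/2$ lies in a hyperplane from the support of $\mu_\ome$. This is a $GL(V)$-invariant convex cone, strictly larger than $\cc(V)$ for $n\geq2$.

\begin{corollary}\label{C:cone}
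Theorem \ref{T:known} holds with $\ck(V)$ in place of $\cc(V)$. Conversely, if $\ome$ is semipositive and $\ome^{n-2k}\colon A^k\to A^{n-k}$ is bijective for all $k<n/2$, then $\ome\in\ck(V)$.
\end{corollary}

\item Let us state the main inequality. Fix $0\leq p<n$ and $\ome,\ome_1,\dots,\ome_p\in\ck(V)$. Put
$$\Ome=\ome_1\cdots\ome_p,\qquad d=n-p,\qquad \tau(\psi)=\frac{\Ome\psi}{\Ome\ome^d}\in\RR\quad(\psi\in A^d).$$
The non-mixed case is $p=0$, $\Ome=1$. Let $\phi\in A^k$, $0\leq k\leq d$. Define $[\phi]\in A^{p+k}$ and the seminorm $\|\phi\|$ by
$$[\phi](F)=\frac{(\Ome\phi)(F)^2}{(\Ome\ome^k)(F)},\qquad \|\phi\|^2=\frac{\ome^{d-k}\cdot[\phi]}{\Ome\ome^d}.$$
The denominators are positive by Lemma \ref{L:degree0}. Let $\|\phi\|_*\in[0,\infty]$ be the least constant such that $|\tau(\phi\psi)|\leq\|\phi\|_*\|\psi\|$ for all $\psi\in A^{d-k}$. For $p=0$ and positive $\ome$, these are $L^2$-norms of the functions $\phi/\ome^k$ and $\mu_\phi/\mu_{\ome^k}$ on Grassmannians.

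Corollary \ref{C:cone} gives the Lefschetz decomposition: there are unique $\phi_j\in A^j$, $0\leq j\leq\min(k,d-k)$, such that
$$\Ome\phi=\sum_j\Ome\ome^{k-j}\phi_j,\qquad \Ome\ome^{d-2j+1}\phi_j=0.$$

\begin{theorem}\label{T:main}
For every $\phi\in A^k$, $0\leq k\leq d$, one has
\begin{equation}\label{E:main}
\|\phi\|^2\ \leq\ \sum_{j=0}^{\min(k,d-k)}\frac{\binom{d-k}{j}}{\binom kj}\,(-1)^j\tau(\ome^{d-2j}\phi_j^2)\ \leq\ \|\phi\|_*^2.
\end{equation}
For all $\FF,n,p,k,j$ the coefficient $\binom{d-k}{j}/\binom kj$ can be neither decreased in the first inequality nor increased in the second one, even if $\ome,\ome_1,\dots,\ome_p$ are required to belong to $\cc(V)$.
\end{theorem}

\begin{corollary}\label{C:sharp}
Let $\phi\in A^k$, $0\leq k\leq d/2$.

(1) (Hodge-Riemann inequality.) If $\Ome\ome^{d-2k+1}\phi=0$, then
$$(-1)^k\Ome\ome^{d-2k}\phi^2\geq\binom{d-k}{k}^{-1}\ome^{d-k}\cdot[\phi].$$

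(2) (Hard Lefschetz inequality.) One has $\|\phi\|\leq\binom{d-k}{k}\|\ome^{d-2k}\phi\|_*$.

Both constants are optimal for all $\FF,n,p,k$.
\end{corollary}

For $d=2k$ part (1) refines the fully mixed relation (HR), with $\ome_0=\ome$. For $k=1$, $d\geq2$, the first inequality in (\ref{E:main}) reads
$$\tau(\ome^{d-1}\phi)^2\geq\frac{d-1}{d}\,\tau(\ome^{d-2}\phi^2)+\frac1d\|\phi\|^2,$$
which for $p=0$ has exactly the form of the inequality in \cite{vH}. The Fourier transform of \cite{A1} carries all these results over to the convolution.

\item We do not know whether the numbers $2k+j$ in Theorem \ref{T:criterion} can be lowered. In particular, we do not describe all valuations with sign-changing Crofton measure which satisfy (HL).
\end{paragraphlist}

\section{Reminder on valuations.}\label{S:reminder}
\begin{paragraphlist}
\item Let $\co\subset\FF$ be the ring of integers and $\pi$ a uniformizer. Let $D(E)$ be the oriented line of real Lebesgue measures on a vector space $E$. For $F\subset V$ one has $D(V)=D(F)\otimes D(V/F)$. An element $\phi\in A^k$ is a section $E\mapsto\phi(E)\in D(E)$ over the Grassmannian $Gr_k^V$ which is fixed by an open subgroup of $GL(V)$. A lattice trivializes the lines $D(E)$ and $D(V/E)$, and then such sections become locally constant functions. The valuation $V_\Lam$ gives measure 1 to $E\cap\Lam$ for every line $E$.

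The product is commutative, associative and $GL(V)$-equivariant (\cite{A1}, Section 13). Restriction to a subspace is a homomorphism of algebras (\cite{A1}, Theorem 9.1 and Proposition 12.3; \cite{A3}, Lemma 6.1).

\item By \cite{A1}, Proposition 8.3, each $\phi\in A^k$ can be written uniquely as
$$\phi=\int_{F\in Gr_{n-k}^V}p_F^*\,\mu_\phi(F),$$
where $p_F\colon V\to V/F$ is the projection and $\mu_\phi$ is a measure with values in the lines $D(V/F)$ and with locally constant density. Every such measure occurs. We call $\mu_\phi$ the \emph{Crofton measure} of $\phi$. Its support is open and closed. Performing the inner integration in formula (14.1) of \cite{A1} we get
\begin{equation}\label{E:pairing}
\phi\psi=\int_{F\in Gr^V_{n-k}}\psi(F)\otimes\mu_\phi(F),\qquad\phi\in A^k,\ \psi\in A^{n-k}.
\end{equation}

A compact open subgroup $K\subset GL(V)$ has finitely many orbits on each flag manifold, and they are open. Hence the algebra $A^K$ of invariants is finite dimensional, and by (\ref{E:pairing}) it satisfies Poincar\'e duality. Any finite set of valuations lies in some $A^K$.

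\item \begin{lemma}\label{L:crofton}
(1) Let $\ome\in A^1$ and $0\ne F\subset V$. Then $\mu_{\ome|_F}$ is the image of the restriction of $\mu_\ome$ to $\{H\not\supset F\}$ under the map $H\mapsto H\cap F$, where $V/H$ is identified with $F/(H\cap F)$.

(2) For $\eta_1,\dots,\eta_i\in A^1$ and $\chi\in A^{n-i}$ one has
$$\eta_1\cdots\eta_i\chi=\int\chi(H_1\cap\dots\cap H_i)\otimes\mu_{\eta_1}(H_1)\otimes\dots\otimes\mu_{\eta_i}(H_i),$$
the integral being taken over tuples of hyperplanes whose intersection has codimension $i$.
\end{lemma}
{\bf Proof.} (1) The map $p_H|_F$ vanishes if $H\supset F$, and otherwise it is the projection onto $F/(H\cap F)$. So the image measure represents $\ome|_F$. It is finite, since in the lattice trivializations the identification contributes a factor from $(0,1]$. It is invariant under a compact open subgroup of $GL(F)$, hence has locally constant density. Now use uniqueness.

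(2) Apply (\ref{E:pairing}) to $\eta_1$ and $\eta_2\cdots\eta_i\chi$, and compute the integrand inside $H_1$ using part (1) and induction on $i$. \qed
\end{paragraphlist}

\section{Positive valuations.}\label{S:positive}
\begin{paragraphlist}
\item \begin{lemma}\label{L:support}
Let $\ome\in A^1$, and let $\mu_\ome$ be non-negative with support $U$. Let $0\ne F\subset V$. Then $\mu_{\ome|_F}\geq0$, and its density at a hyperplane $E\subset F$ is positive if and only if $E\subset H$ for some $H\in U$.
\end{lemma}
{\bf Proof.} By Lemma \ref{L:crofton}(1), $\mu_{\ome|_F}\geq0$ and its support is the closure of $\{H\cap F|\,H\in U,\ H\not\supset F\}$. Since $U$ is compact, every $E$ from this closure lies in a member of $U$. Conversely, let $E\subset H\in U$. Among hyperplanes containing $E$, those not containing $F$ are dense. As $U$ is open, one of them belongs to $U$, and so $E$ is in the support. Finally, a non-negative locally constant density is positive exactly on its support. \qed

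Thus it is enough to check $m$-(semi)positivity on subspaces of dimension $\min(m,n)$. The Crofton density of $V_\Lam$ is a positive constant, so the elements of $\cc(V)$ are positive.

\item Let $0\leq k<n$ and let $\ome$ be $(k+2)$-semipositive. Denote by $S_k(\ome)$ the set of $E\in Gr_k^V$ such that $\mu_{\ome|_F}$ has positive density at $E$, where $F\supset E$ is a subspace of dimension $k+1$. This condition is independent of $F$: given two choices $F,F'$, apply Lemma \ref{L:support} in $F+F'$. We record the following properties.

(a) $\ome$ is $(k+1)$-positive if and only if $S_k(\ome)=Gr_k^V$.

(b) If $H\subset V$ and $\dim H>k$, then $S_k(\ome|_H)=S_k(\ome)\cap Gr_k^H$.

(c) If $\ome$ is semipositive, then $S_k(\ome)$ consists of those $E$ which lie in a hyperplane from the support of $\mu_\ome$.

(d) $S_k(\ome)$ is open and closed. If $\phi\in A^k$ vanishes on $S_k(\ome)$, then $\ome\phi=0$.

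Here (a)--(c) follow from the definition and Lemma \ref{L:support}. For (d), note that $S_k(\ome)$ is invariant under an open subgroup, and apply (\ref{E:pairing}) in each $F\in Gr_{k+1}^V$.

\item \begin{lemma}\label{L:degree0}
For $1\leq j\leq n$ let $\eta_j\in A^1$ be $j$-semipositive and $1$-positive. Then $\eta_1\cdots\eta_n>0$.
\end{lemma}
{\bf Proof.} By induction on $n$, $(\eta_1\cdots\eta_{n-1})(H)>0$ for every hyperplane $H$. The measure $\mu_{\eta_n}$ is non-negative and non-zero. Apply (\ref{E:pairing}). \qed

\item \begin{example}\label{Ex}
Fix a lattice $\Lam$ and $E\in Gr_m^V$, $1\leq m<n$. Let $U$ be the set of hyperplanes whose reduction in $\Lam/\pi\Lam$ does not contain the reduction of $E$. Let $\theta_m\in A^1$ have Crofton density $1_U$. Every subspace of dimension $m-1$ lies in a member of $U$, while $E$ does not. So $\theta_m$ is semipositive and $m$-positive, but not $(m+1)$-positive. In particular $\theta_{n-1}\in\ck(V)\setminus\cc(V)$. For small $\eps>0$ the valuation $\theta_m-\eps V_\Lam$ is $m$-positive, but not $(m+1)$-semipositive.

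Over $\RR$ the condition analogous to 2-semipositivity is convexity. In view of \cite{BKW} one might expect that 2-positivity implies (HL). By Theorem \ref{T:criterion}(1) with $k=2$, the valuation $\theta_2$ is a counterexample for every $n\geq5$.
\end{example}
\end{paragraphlist}

\section{Reminder on polarized algebras.}
\begin{paragraphlist}
\item A \emph{Poincar\'e algebra of degree $d$} is a finite dimensional commutative graded algebra $R=\oplus_{k=0}^dR^k$, $R^0=\RR$, with a functional $\deg\colon R^d\to\RR$ such that the pairings $R^k\times R^{d-k}\to\RR$ are perfect. If $0\ne\eta\in R^i$, then $R_\eta:=R/Ann(\eta)$ with the functional $\deg(\eta\,\cdot)$ is a Poincar\'e algebra of degree $d-i$. We denote elements of $R$ and their images in $R_\eta$ by the same letters.

An element $\ome\in R^1$ is a \emph{polarization} if for $0\leq j\leq d/2$ the map $\ome^{d-2j}\colon R^j\to R^{d-j}$ is bijective and the form $(-1)^j\deg(\ome^{d-2j}\phi^2)$ is positive definite on the primitive subspace
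$$P^j(R)=\{\phi\in R^j|\ \ome^{d-2j+1}\phi=0\}.$$
For other $j$ put $P^j(R)=0$. Each $\phi\in R^k$ then has a unique decomposition
\begin{equation}\label{E:lefschetz}
\phi=\sum_{j=0}^{\min(k,d-k)}\ome^{k-j}\phi_j,\qquad\phi_j\in P^j(R).
\end{equation}

\item We need the following case of the descent lemma of Cattani, Kaplan and Schmid.

\begin{theorem}[\cite{CKS}, (1.16); \cite{Cat}, Theorem 3.2]\label{T:descent}
Let $R$ be a Poincar\'e algebra and $\cp\subset R^1$ a convex cone consisting of polarizations. Let $0\ne\eta\in R^1$ satisfy $\eta+\cp\subset\cp$. Then every element of $\cp$ is a polarization of $R_\eta$.
\end{theorem}

The element $\eta$ need not be a polarization. The theorem can be iterated, since an inclusion $\eta'+\cp\subset\cp$ persists in $R_\eta$.
\end{paragraphlist}

\section{Hard Lefschetz theorem and Hodge-Riemann relations.}
\begin{paragraphlist}
\item In this section we prove Theorem \ref{T:criterion} and Corollary \ref{C:cone}. For $r\geq1$ put $\Ome'=\ome_1\cdots\ome_{r-1}$. Then $\ome_r$ is semipositive; let $U$ be the support of $\mu_{\ome_r}$. If $\phi\in A^k$ and $\Ome\phi=0$, then by (\ref{E:pairing})
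\begin{equation}\label{E:zero}
\int_{H\in U}(-1)^k(\Ome'\phi^2)(H)\otimes\mu_{\ome_r}(H)=0.
\end{equation}

The condition in part (1) is necessary. Indeed, $2k+j\geq k+2$, so $S_k(\ome_j)$ is defined. If $\ome_j$ is not $(k+1)$-positive, then by properties (a) and (d) of Section \ref{S:positive} it annihilates a non-zero element of $A^k$.

\item We prove the sufficiency, together with part (2), by induction on $n$. First let us prove (HL) in dimension $n$ for all $k$. We may assume $r\geq1$. Let $\Ome\phi=0$. On every hyperplane $H$ part (2) applies to $\ome_1,\dots,\ome_{r-1}$, with $\ome_r$ in the role of $\ome_0$. So the continuous integrand in (\ref{E:zero}) is non-negative, and it vanishes only if $\phi|_H=0$. Hence $\phi|_H=0$ for all $H\in U$. By (a) and (c) this gives $\phi=0$. Surjectivity follows since $\dim(A^k)^K=\dim(A^{n-k})^K<\infty$ for every compact open $K$ fixing $\Ome$.

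Now let us prove (HR) in dimension $n$. Put $\ome_j(t)=(1-t)\ome_j+tV_\Lam$ for $0\leq j\leq r$, $0\leq t\leq1$, and let $\Ome(t)$ be the corresponding product. These valuations satisfy the same assumptions. The sequence $\ome_0(t),\ome_0(t),\ome_1(t),\dots,\ome_r(t)$ satisfies the assumptions for (HL) in degree $k-1$, or those of Lemma \ref{L:degree0} if $k=1$. Therefore, for any compact open $K$ fixing $V_\Lam$ and all $\ome_j$,
$$(A^k)^K=P_t\oplus\ome_0(t)(A^{k-1})^K,\qquad P_t=\{\phi\in(A^k)^K|\ \ome_0(t)\Ome(t)\phi=0\}.$$
In particular $P_t$ has constant dimension and depends continuously on $t$. The sum is orthogonal for the form $(-1)^k\Ome(t)\phi\psi$, which is non-degenerate by (HL). So its restriction to $P_t$ is non-degenerate and has constant signature. It is positive definite for $t=1$ by Theorem \ref{T:known}, hence also for $t=0$. Parts (1) and (2) are proved.

\item {\bf Proof of Corollary \ref{C:cone}.} The first statement follows from parts (1), (2) and, for $k=0$, from Lemma \ref{L:degree0}. For the converse apply part (1) with $k=\lceil n/2\rceil-1$ if $n\geq3$. If $n\leq2$, then $\ome\ne0$ is 1-positive by Lemma \ref{L:support}. \qed

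\item It remains to prove part (3). By (c) the set of subspaces in question is $S=\cap_jS_k(\ome_j)$. If $\phi$ vanishes on $S$, it is a sum of valuations each vanishing on one of the open and closed sets $S_k(\ome_j)$. So $\Ome\phi=0$ by (d).

We prove the converse by induction on $r$, the case $r=0$ being trivial. Let $\Ome\phi=0$ and $H\in U$. By Lemma \ref{L:support}, $\ome_r|_H$ is positive. Let $R=A(H)^K$, where the compact open subgroup $K\subset GL(H)$ fixes the restrictions of $\phi$ and of all $\ome_j$. The cone $\cp$ of positive elements of $R^1$ consists of polarizations by Corollary \ref{C:cone}, and $\ome_j+\cp\subset\cp$. By Theorem \ref{T:descent}, either $\Ome'|_H=0$ or $\ome_r$ polarizes $R_{\Ome'}$. The latter algebra has degree $2k$, and $\phi$ is primitive in it. In both cases $(-1)^k(\Ome'\phi^2)(H)\geq0$, with equality only if $(\Ome'\phi)|_H=0$.

By (\ref{E:zero}), $(\Ome'\phi)|_H=0$ for all $H\in U$. Every $E\in S$ lies in such an $H$, and $\dim H\geq2k>k$. By (b) and the induction hypothesis $\phi(E)=0$. \qed
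\end{paragraphlist}

\section{Main inequality for polarized algebras.}\label{S:abstract}
\begin{paragraphlist}
\item Let $R$ be a Poincar\'e algebra of degree $d$. Let $(\eta_s)_{s\in\Sigma}$ be a finite family in $R^1$ such that $\sum t_s\eta_s$ is a polarization whenever all $t_s>0$. Put $\ome=\sum\eta_s$ and $\tau=\deg/\deg(\ome^d)$. Equip $P^j(R)$ with the Euclidean structure
$$\langle\phi,\psi\rangle=(-1)^j\tau(\ome^{d-2j}\phi\psi),\qquad|\phi|^2=\langle\phi,\phi\rangle.$$
For $\phi\in R^k$ with decomposition (\ref{E:lefschetz}) define
$$N(\phi)^2=\sum_jw(d,k,j)|\phi_j|^2,\qquad w(d,k,j)=\binom{d-k}{j}\Big/\binom kj.$$
For $I=(s_1,\dots,s_i)\in\Sigma^i$ write $\eta_I=\eta_{s_1}\cdots\eta_{s_i}$. If $\eta_I\ne0$, then by Theorem \ref{T:descent} the algebra $R_I:=R_{\eta_I}$ with the same family $(\eta_s)$ again satisfies our assumptions. In particular $\tau(\eta_I\ome^{d-i})>0$. The objects $\tau,N$ for $R_I$ are denoted by $\tau_I,N_I$. Thus $\tau_I(\psi)=\tau(\eta_I\psi)/\tau(\eta_I\ome^{d-i})$.

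\begin{theorem}\label{T:abstract}
For every $\phi\in R^k$, $0\leq k\leq d$, one has
$$\sum_{I\in\Sigma^{d-k},\ \eta_I\ne0}\frac{\tau(\eta_I\phi)^2}{\tau(\eta_I\ome^k)}\leq N(\phi)^2.$$
\end{theorem}

We will show that $N^2$ does not increase on average when one passes from $R$ to $R_s$. Below $d\geq1$, and $s\in\Sigma$ is a random index taken with probability $\tau(\eta_s\ome^{d-1})$. Then
\begin{equation}\label{E:average}
\EE\,\tau_s(\psi)=\tau(\ome\psi),\qquad\psi\in R^{d-1}.
\end{equation}

\item \begin{lemma}\label{L:ab}
Let $\phi\in P^j(R)$, $0\leq j\leq d/2$. In $R_s$ one has a unique decomposition
$$\phi=a_s\phi+\ome\,b_s\phi,\qquad a_s\phi\in P^j(R_s),\quad b_s\phi\in P^{j-1}(R_s).$$
Moreover:

(1) $\ome^{d-2j}\phi=\ome^{d-2j+1}b_s\phi$ in $R_s$;

(2) $a_s\phi=0$ if $d=2j$, and $\EE|a_s\phi|^2=|\phi|^2+\EE|b_s\phi|^2$ if $d>2j$;

(3) $\EE\langle b_s\phi,a_s\psi\rangle=0$ for all $\psi\in P^{j-1}(R)$.
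\end{lemma}
{\bf Proof.} Write the decomposition (\ref{E:lefschetz}) of $\phi$ in $R_s$ as $\sum_i\ome^{j-i}\chi_i$. Then $\sum_i\ome^{d-j-i+1}\chi_i=0$. For $i\leq j-2$ the exponent is at most $d-1-2i$, so $\chi_i=0$. This gives the decomposition. Since $R_s$ has degree $d-1$, we have $\ome^{d-2j}a_s\phi=0$ and $\ome^{d-2j+2}b_s\phi=0$. The first equality gives (1) and the case $d=2j$ of (2). For $d>2j$ it gives, by (\ref{E:average}),
$$|\phi|^2=(-1)^j\EE\,\tau_s\big(\ome^{d-1-2j}(a_s\phi+\ome b_s\phi)^2\big)=\EE|a_s\phi|^2-\EE|b_s\phi|^2.$$
Finally, (3) follows from
$$0=\tau(\ome^{d-2j+1}\phi\psi)=\EE\,\tau_s(\ome^{d-2j+1}b_s\phi\cdot\psi)=\EE\,\tau_s(\ome^{d-2j+1}b_s\phi\cdot a_s\psi).$$
\qed

\item The next estimate is the main step.

\begin{proposition}\label{P:key}
For $\phi\in P^j(R)$, $0\leq j\leq d/2$, one has
$$\EE|b_s\phi|^2\leq\frac{j}{d-2j+1}\,|\phi|^2.$$
\end{proposition}
{\bf Proof.} We use induction on $d$. For $j=0$ both sides vanish, so let $j\geq1$, and hence $d\geq2$. Put $c=d-2j+1\geq1$. Let $\lam$ be the largest eigenvalue of the quadratic form $\EE|b_s\phi|^2$ on $P^j(R)$, and let $\phi$ be a unit eigenvector. Assume, to the contrary, that $\lam>j/c$.

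\underline{Step 1.} The element $\psi=\sum_s\eta_s\,b_s\phi\in R^j$ is well defined. We claim that $\psi=-\lam\phi$. For $\chi\in R^{j-1}$, Lemma \ref{L:ab}(1) gives
$$\tau(\ome^c\psi\chi)=\EE\,\tau_s(\ome^cb_s\phi\cdot\chi)=\EE\,\tau_s(\ome^{c-1}\phi\chi)=\tau(\ome^c\phi\chi)=0.$$
By Poincar\'e duality $\psi\in P^j(R)$. For $\chi\in P^j(R)$ the same lemma gives
$$\langle\psi,\chi\rangle=(-1)^j\EE\,\tau_s(\ome^{c}\,b_s\phi\cdot b_s\chi)=-\EE\langle b_s\phi,b_s\chi\rangle=-\lam\langle\phi,\chi\rangle.$$
The claim follows.

\underline{Step 2.} Take a random pair $(s,t)\in\Sigma^2$ with probability $\tau(\eta_s\eta_t\ome^{d-2})$. Its distribution is symmetric, $s$ is distributed as before, and for given $s$ the index $t$ is the random index of the algebra $R_s$. In $R_{st}=(R_s)_t=(R_t)_s$ consider
$$x=a_tb_s\phi\in P^{j-1}(R_{st}),\qquad z=b_tb_s\phi\in P^{j-2}(R_{st}).$$
A prime will denote the interchange of $s$ and $t$. Put
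$$X=\EE|x|^2,\qquad Z=\EE|z|^2,\qquad T=\tfrac14\EE|x-x'|^2.$$
By symmetry $\EE\langle x,x'\rangle=X-2T$ and $\EE\langle z,z'\rangle\leq Z$. By Lemma \ref{L:ab}(2) in $R_s$ we have $X-Z=\lam$. Since $\ome^{d-2j+1}$ annihilates $x$ and $x'$, Step 1 yields
\begin{align*}
\lam^2=|\psi|^2&=(-1)^j\EE\,\tau_{st}\big(\ome^{d-2j}(x+\ome z)(x'+\ome z')\big)\\
&=-\EE\langle x,x'\rangle+\EE\langle z,z'\rangle\leq2T-\lam.
\end{align*}
Thus
\begin{equation}\label{E:lower}
\lam(1+\lam)\leq2T.
\end{equation}

\underline{Step 3.} We show that
\begin{equation}\label{E:upper}
4c^2T\leq(c+1)(c+j)\lam+(c-1)j(1+\lam).
\end{equation}
The induction hypothesis for $b_s\phi\in P^{j-1}(R_s)$ gives $Z\leq\frac{j-1}{c+1}\lam$. Hence
$$X\leq\frac{c+j}{c+1}\,\lam.$$
If $c=1$, then (\ref{E:upper}) follows from $T\leq X$.

Let $c\geq2$. Put $y=b_ta_s\phi\in P^{j-1}(R_{st})$. We have $\EE|a_s\phi|^2=1+\lam$, so the induction hypothesis for $a_s\phi\in P^j(R_s)$ gives
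$$\EE|y|^2\leq\frac{j}{c-1}(1+\lam).$$
By Lemma \ref{L:ab}(3) in $R_s$ we have $\EE\langle x,y\rangle=0$. In $R_{st}$
$$\phi=a_ta_s\phi+\ome(x+y)+\ome^2z.$$
As $j-1\leq(d-2)-j$, the component $x+y$ is determined by $\phi$ through (\ref{E:lefschetz}). Therefore $x+y=x'+y'$. It follows that
$$u=\frac{c+1}{2c}\,x-\frac{c-1}{2c}\,y$$
satisfies $u-u'=x-x'$. Consequently
$$4c^2T\leq4c^2\,\EE|u|^2=(c+1)^2X+(c-1)^2\EE|y|^2,$$
which implies (\ref{E:upper}).

\underline{Step 4.} By our assumption $j<c\lam$ and $c+j<c(1+\lam)$. So the right hand side of (\ref{E:upper}) is strictly less than $2c^2\lam(1+\lam)$. This contradicts (\ref{E:lower}). \qed

\item {\bf Proof of Theorem \ref{T:abstract}.} We use induction on $d-k$. If $d=k$, both sides equal $\tau(\phi)^2$. Let $d>k$. The left hand side for $R$ is the expectation of the left hand side for $R_s$. So it suffices to prove that $\EE N_s(\phi)^2\leq N(\phi)^2$.

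In $R_s$ we have $\phi=\sum_j\ome^{k-j}(a_s\phi_j+b_s\phi_{j+1})$, where $\phi_j=0$ for $j>\min(k,d-k)$. A term with $j>d-1-k$ vanishes, and so does its weight $w(d-1,k,j)$. By Lemma \ref{L:ab}(3)
$$\EE N_s(\phi)^2=\sum_{j\geq0}w(d-1,k,j)\,\EE|a_s\phi_j|^2+\sum_{j\geq1}w(d-1,k,j-1)\,\EE|b_s\phi_j|^2.$$
By Proposition \ref{P:key} and Lemma \ref{L:ab}(2)
$$\EE|a_s\phi_j|^2\leq\frac{d-j+1}{d-2j+1}|\phi_j|^2,\qquad\EE|b_s\phi_j|^2\leq\frac{j}{d-2j+1}|\phi_j|^2.$$
Also
$$\frac{w(d-1,k,j)}{w(d,k,j)}=\frac{d-k-j}{d-k},\qquad\frac{w(d-1,k,j-1)}{w(d,k,j)}=\frac{k-j+1}{d-k}.$$
It remains to note that
$$(d-k-j)(d-j+1)+(k-j+1)j=(d-k)(d-2j+1).$$
\qed
\end{paragraphlist}

\section{Main inequality for valuations.}
\begin{paragraphlist}
\item We return to the notation of Theorem \ref{T:main}. Write $|\phi_j|^2=(-1)^j\tau(\ome^{d-2j}\phi_j^2)$, and let $N(\phi)^2$ be the middle term of (\ref{E:main}). Let us prove that $\|\phi\|\leq N(\phi)$.

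Fix a lattice $\Lam$ and put $K_l=1+\pi^lEnd(\Lam)$. For large $l$ this group fixes $\ome,\ome_1,\dots,\ome_p,\phi$, and hence all $\phi_j$. Let $U_s$, $s\in\Sigma$, be the $K_l$-orbits in the support of $\mu_\ome$. Let $\eta_s\in A^1$ have Crofton measure $1_{U_s}\mu_\ome$. Then $\ome=\sum\eta_s$, and $\sum t_s\eta_s\in\ck(V)$ whenever all $t_s>0$. By Corollary \ref{C:cone} these combinations are polarizations of $R=(A^{K_l})_\Ome$. So Theorem \ref{T:abstract} applies to $R$.

Put $i=d-k$. On $i$-tuples of hyperplanes whose intersection $F$ has codimension $i$, consider the measure and the bounded function
$$\rho=\frac{(\Ome\ome^k)(F)\otimes\mu_\ome(H_1)\otimes\dots\otimes\mu_\ome(H_i)}{\Ome\ome^d},\qquad g=\frac{(\Ome\phi)(F)}{(\Ome\ome^k)(F)}.$$
By Lemma \ref{L:crofton}(2), $\rho$ is a probability measure, and for $U_I=U_{s_1}\times\dots\times U_{s_i}$
$$\|\phi\|^2=\int g^2d\rho,\qquad\tau(\eta_I\phi)=\int_{U_I}g\,d\rho,\qquad\tau(\eta_I\ome^k)=\rho(U_I).$$
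Thus Theorem \ref{T:abstract} says that $\int g_l^2d\rho\leq N(\phi)^2$, where $g_l$ is the conditional expectation of $g$ with respect to the partition $\{U_I\}$. As $l$ grows these partitions refine each other and generate the Borel $\sigma$-algebra. Hence $g_l\to g$ in $L^2(\rho)$, and $\|\phi\|\leq N(\phi)$.

\item The second inequality in (\ref{E:main}) follows by duality. Put
$$\psi=\sum_j(-1)^jw(d,k,j)\,\ome^{d-k-j}\phi_j\in A^{d-k}.$$
Since $w(d,d-k,j)=w(d,k,j)^{-1}$, we have $N(\psi)=N(\phi)$. Since $\Ome\ome^{d-i-j}\phi_i\phi_j=0$ for $i\ne j$, we have $\tau(\phi\psi)=N(\phi)^2$. As $\|\psi\|\leq N(\psi)$, this gives $N(\phi)\leq\|\phi\|_*$.

\item Part (1) of Corollary \ref{C:sharp} is the case $\phi=\phi_k$ of the first inequality. For $k\leq d/2$ the number $w(d,k,j)=\prod_{i=0}^{j-1}\frac{d-k-i}{k-i}$ is non-decreasing in $j$, so it is at most $\binom{d-k}{k}$. Since $N(\ome^{d-2k}\phi)^2=\sum_jw(d,k,j)^{-1}|\phi_j|^2$, we get part (2):
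$$\|\phi\|\leq N(\phi)\leq\binom{d-k}{k}N(\ome^{d-2k}\phi)\leq\binom{d-k}{k}\|\ome^{d-2k}\phi\|_*.$$
\end{paragraphlist}

\section{Optimality of the constants.}
\begin{paragraphlist}
\item We complete the proofs of Theorem \ref{T:main} and Corollary \ref{C:sharp} by degenerating to the algebra $\RR[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2)$.

Let $V=\FF^n$. Let $g_i$ be the diagonal matrix whose $i$-th entry is 1 and whose other diagonal entries are $\pi^l$. All limits below are taken as $l\to\infty$. Put
$$y_i=V_{g_i^{-1}\co^n},\qquad\ome=y_1+\dots+y_d,\qquad\ome_i=y_{d+i}\quad(1\leq i\leq p).$$
These valuations belong to $\cc(V)$. For $v\ne0$, the measure $y_i(\FF v)$ of the set $\co v$ equals
$$\max_a|(g_iv)_a|=\gamma\int_{\co^n}|\xi g_iv|\,d\xi,\qquad\gamma^{-1}=\int_\co|t|\,dt,$$
where $\xi$ is a row vector and the Haar measures have mass 1. This formula gives the Crofton measure of $y_i$. By Lemma \ref{L:crofton}(2) the measure $y_{i_1}\cdots y_{i_n}$ of $\co^n$ is
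$$\gamma^n\int|\det(\xi_1g_{i_1},\dots,\xi_ng_{i_n})|\,d\xi_1\cdots d\xi_n.$$
It tends to 1 if the indices are distinct, and to 0 otherwise. Hence for a homogeneous polynomial $f(t_1,\dots,t_d)$ of degree $d$
\begin{equation}\label{E:limit}
\tau(f(y))\longrightarrow\frac1{d!}\cdot(\mbox{coefficient of }t_1\cdots t_d\mbox{ in }f).
\end{equation}

\item \begin{lemma}\label{L:dual}
Let $f(t_1,\dots,t_d)$ be homogeneous of degree $k\leq d$, and let $B(f)$ be the sum of the squares of the coefficients of its square-free monomials. Then
$$\limsup\|f(y)\|_*^2\leq\frac{(d-k)!}{k!\,d!}B(f).$$
\end{lemma}
{\bf Proof.} Write $f(y)=\sum_Ic_Iy_I$, where $I\in\{1,\dots,d\}^k$ and the coefficients $c_I$ are symmetric and independent of $l$. Let $\psi\in A^{d-k}$. By Lemma \ref{L:crofton}(2), multiplication by $y_I$ on $A^{n-k}$ is integration against a non-negative measure. So the Cauchy-Schwarz inequality gives
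$$\tau(y_I\psi)^2\leq\tau(y_I\ome^{d-k})\,\frac{y_I\cdot[\psi]}{\Ome\ome^d}.$$
Since $\sum_Iy_I=\ome^k$, a second application gives $\|f(y)\|_*^2\leq\sum_Ic_I^2\,\tau(y_I\ome^{d-k})$. By (\ref{E:limit}), $\tau(y_I\ome^{d-k})$ tends to $(d-k)!/d!$ if $I$ has no repetitions, and to 0 otherwise. The sum of $c_I^2$ over $I$ without repetitions is $B(f)/k!$. \qed

\item Fix $0\leq j\leq d/2$ and put
$$h=\prod_{i=1}^j(t_{2i-1}-t_{2i}),\qquad f_k=(t_1+\dots+t_d)^{k-j}h,\qquad\kappa=\frac{2^j(d-2j)!}{d!}.$$
Modulo the squares of the variables, $f_k\equiv(t_{2j+1}+\dots+t_d)^{k-j}h$. So $B(f_k)=2^j\binom{d-2j}{k-j}((k-j)!)^2$. For $j\leq k\leq d-j$, Lemma \ref{L:dual} and (\ref{E:limit}) give
$$\limsup\|f_k(y)\|_*^2\leq w(d,k,j)\kappa,\qquad|\tau(f_k(y)f_{d-k}(y))|\longrightarrow\kappa.$$
The last expression is at most $\|f_k(y)\|\,\|f_{d-k}(y)\|_*$. Using the first relation with $d-k$ in place of $k$ we get $\liminf\|f_k(y)\|^2\geq w(d,k,j)\kappa$. Together with (\ref{E:main}) this shows that
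\begin{equation}\label{E:three}
\lim\|f_k(y)\|^2=\lim N(f_k(y))^2=\lim\|f_k(y)\|_*^2=w(d,k,j)\kappa.
\end{equation}

Let $\phi_0,\dots,\phi_j$ be the Lefschetz components of $h(y)$. They are also the components of $f_k(y)$ for $j\leq k\leq d-j$. If $j\geq1$, then $B(f_{d-j+1})=0$, and so by (\ref{E:main})
$$\sum_{i<j}w(d,d-j+1,i)|\phi_i|^2\leq\|f_{d-j+1}(y)\|_*^2\longrightarrow0.$$
Thus $|\phi_i|\to0$ for $i<j$, and $|\phi_j|^2\to\kappa>0$. By (\ref{E:three}) the $j$-th coefficient in (\ref{E:main}) is optimal in both inequalities.

Finally let $k=j$. Then $\|h(y)-\phi_k\|\leq N(h(y)-\phi_k)\to0$. Hence
$$\frac{\|\phi_k\|^2}{|\phi_k|^2}\longrightarrow\binom{d-k}{k},\qquad\frac{\|h(y)\|}{\|\ome^{d-2k}h(y)\|_*}\longrightarrow\binom{d-k}{k}.$$
So both constants in Corollary \ref{C:sharp} are optimal. \qed
\end{paragraphlist}

\begin{thebibliography}{99}
\bibitem{A1} Alesker, S.; Non-Archimedean analogue of the space of valuations on convex sets. arXiv:2401.09131 (corrected version).
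\bibitem{A2} Alesker, S.; Towards Hodge-Riemann relations for non-Archimedean analogs of valuations on convex sets. arXiv:2606.25641.
\bibitem{A3} Alesker, S.; Mixed hard Lefschetz and mixed Hodge-Riemann relations for the space of non-Archimedean valuations. arXiv:2612.14799.
\bibitem{AB} Alesker, S.; Bernstein, J.; Range characterization of the cosine transform on higher Grassmannians. Adv. Math. 184 (2004), 367--379.
\bibitem{BKW} Bernig, A.; Kotrbat\'y, J.; Wannerer, T.; Hard Lefschetz theorem and Hodge-Riemann relations for convex valuations. arXiv:2312.12294.
\bibitem{Cat} Cattani, E.; Mixed Lefschetz theorems and Hodge-Riemann bilinear relations. Int. Math. Res. Not. (2008), rnn025.
\bibitem{CKS} Cattani, E.; Kaplan, A.; Schmid, W.; $L^2$ and intersection cohomologies for a polarizable variation of Hodge structure. Invent. Math. 87 (1987), 217--252.
\bibitem{Hu} Hu, J.; On the kernels of Lefschetz operators. arXiv:2610.12091.
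\bibitem{KM} Kolesnikov, A.; Milman, E.; Local $L^p$-Brunn-Minkowski inequalities for $p<1$. Mem. Amer. Math. Soc. 277 (2022).
\bibitem{Kot} Kotrbat\'y, J.; On Hodge-Riemann relations for translation-invariant valuations. Adv. Math. 390 (2021), 107914.
\bibitem{McM} McMullen, P.; On simple polytopes. Invent. Math. 113 (1993), 419--444.
\bibitem{Opp} Oppenheim, I.; Local spectral expansion approach to high dimensional expanders. Part I: descent of spectral gaps. Discrete Comput. Geom. 59 (2018), 293--330.
\bibitem{SvH} Shenfeld, Y.; van Handel, R.; Mixed volumes and the Bochner method. Proc. Amer. Math. Soc. 147 (2019), 5385--5402.
\bibitem{SvH2} Shenfeld, Y.; van Handel, R.; The extremals of the Alexandrov-Fenchel inequality for convex polytopes. Acta Math. 231 (2023), 89--204.
\bibitem{vH} van Handel, R.; The local logarithmic Brunn-Minkowski inequality for zonoids. arXiv:2202.09429.
\end{thebibliography}
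\end{document}
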